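\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\title[A short uniqueness proof in TAT and PAT]{A short proof of uniqueness for the sound speed and the source in thermo- and photo-acoustic tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Uhlmann showed that one thermoacoustic or photoacoustic measurement determines a constant sound speed together with a nonnegative, nonzero source that is independent of one variable. We prove this using the maximum principle and one integration by parts. The proof needs no low frequency expansion, no decay of the wave, and no independence assumption on the source.
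\end{abstract}

\maketitle

\section{Introduction}

In thermoacoustic tomography (TAT) and photoacoustic tomography (PAT), a short electromagnetic pulse warms a body, and the pressure wave caused by its expansion is recorded on a surrounding surface. The initial pressure is the image one wants, but the speed of sound inside the body is usually unknown as well. See \cite{KK} for a survey.

The model is as follows. Fix a compact set $\Omega\subset\R^3$. A \emph{configuration} is a pair $(f,c)$ of real functions in $L^\infty(\R^3)$ such that $c$ has a positive lower bound, and $f=0$, $c=1$ outside $\Omega$. The pressure $u$ solves
\begin{equation}\label{eq:wave}
\begin{cases}
c^{-2}(x)\,\partial_t^2u-\Delta u=0 & \text{in }\R^3\times\R_+,\\
u(\cdot,0)=f,\quad \partial_tu(\cdot,0)=0 & \text{in }\R^3,
\end{cases}
\end{equation}
and one asks whether $(f,c)$ is determined by the measurement
\begin{equation}\label{eq:data}
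\Lambda_{f,c}=u|_{\partial\Omega\times\R_+}.
\end{equation}

For the recovery of one unknown when the other is given, see \cite{KK,SU1,SU2}. Finch and Hickmann \cite{FH} related the joint problem to transmission eigenvalues. The main theorem of Liu and Uhlmann \cite{LU} gives uniqueness when $c$ is constant in $\Omega$ and $f$ is nonnegative, nonzero and independent of one variable in $\Omega$. They assume that the temporal Fourier transform of $u$ exists at low frequencies, expand a Lippmann--Schwinger equation to obtain two integral identities, and analyse these with spherical harmonics and complex exponentials. Knox and Moradifam \cite{KM} tested the equation directly with harmonic functions, and distinguished ordered speeds when $\int c^{-2}f\neq0$. They then recovered $f$ through an expansion to all orders, the spectral theory of a compact operator, and unique continuation. Kian and Uhlmann \cite{KU} treated ordered speeds and arbitrary nonzero sources by expanding the Laplace transform, assuming exponential decay of the local energy. Kian and Liu \cite{KL} replaced decay by an analytic continuation of the resolvent, for piecewise constant speeds below $\sqrt2$. The Laplace transform at real parameters is used for rough data in \cite{JLNZ}, and is combined with positivity in \cite{LW} for the heat equation with ordered sources.

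In this note we prove the theorem of \cite{LU} without expanding or continuing the transformed wave. Let $U(x,s)$ be the Laplace transform of $u$ divided by $s>0$. The maximum principle traps $U$ between two explicit potentials, and so shows that $U$ differs from its limit at $s=0$ by a quantity of exact order $s$. If two configurations with different constant speeds had the same measurement, Green's identity would turn this into an even entire function with a zero of order exactly three, which is impossible. Once the speeds agree, the same identity says that all exponential moments of the two sources agree.

The reduction to a difference of fields that vanishes outside $\Omega$ is taken from \cite{LU}. The use of the Laplace transform, and the idea that an odd power of the frequency detects the speed, come from \cite{KM,KU}. Those two papers allow more general speeds and sources, and under their standing hypotheses they already remove the independence assumption. Our contribution is the shorter argument just described. It also gives the auxiliary theorems of \cite{LU} in a few lines each. Section~2 contains the statements, numbered as in \cite{LU}, and Section~3 the proofs. The main result is Theorem~\ref{thm:main}, and its proof uses none of the other theorems.

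\section{Statement of the main results}

We begin with the meaning of \eqref{eq:wave} and \eqref{eq:data} for rough configurations. The operator $A=-c^2\Delta$, with domain $H^2(\R^3)$, is self-adjoint and nonnegative in $L^2(\R^3,c^{-2}dx)$, and $u(\cdot,t)=\cos(t\sqrt A)f$. As in \cite{CJLTZ}, we integrate twice in time before taking traces. The function
\[
V(\cdot,t)=\int_0^t(t-\tau)\,u(\cdot,\tau)\,d\tau
\]
satisfies $AV=f-u$, so it is continuous in $t$ with values in $H^2(\R^3)$, with norm $O(1+t^2)$. Recall that $H^2(\R^3)$ embeds in the space $C_0(\R^3)$ of continuous functions tending to zero at infinity. For two configurations, the equality
\begin{equation}\label{eq:equal}
\Lambda_{f_1,c_1}=\Lambda_{f_2,c_2}
\end{equation}
is understood as $V_1=V_2$ on $\partial\Omega\times\R_+$; see also Remark~\ref{rem:trace}. We impose no admissibility or non-trapping condition, and no regularity on $\Omega$.

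For $\kappa\geq0$, let
\[
\Phi_\kappa(x)=\frac{e^{-\kappa|x|}}{4\pi|x|}
\]
be the fundamental solution of $-\Delta+\kappa^2$. To a configuration we attach
\[
q=c^{-2}f,\qquad P=\Phi_0*q.
\]
The potential $P$ is written $\Delta^{-1}(c^{-2}f)$ in \cite{LU}. Subscripts $j=1,2$ refer to two configurations $(f_j,c_j)$, and $\varphi=q_1-q_2$. A function is \emph{harmonic on $\Omega$} if it agrees there with a function harmonic in a neighbourhood of $\Omega$. It is \emph{independent of one variable in $\Omega$} if it agrees a.e.\ in $\Omega$ with a function of the other two coordinates.

\begin{thm}\label{thm:identities}
Assume \eqref{eq:equal}. For every $v$ harmonic on $\Omega$,
\begin{equation}\label{eq:orth}
\int_\Omega\varphi\,v\,dx=0,\qquad
\int_\Omega\big(c_1^{-2}P_1-c_2^{-2}P_2\big)\,v\,dx=0.
\end{equation}
Moreover, $I_1(x)=I_2(x)$ for every $x\notin\Omega$, where
\[
I_j(x)=\int_\Omega(1-c_j^{-2}(y))P_j(y)\,\Phi_0(x-y)\,dy
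+\frac1{8\pi}\int_\Omega q_j(y)\,|x-y|\,dy.
\]
\end{thm}

The two identities stated in \cite{LU} are the first one in \eqref{eq:orth} and $I_1=I_2$. The second one in \eqref{eq:orth} appears in \cite{KM}.

\begin{thm}\label{thm:quotient}
Assume \eqref{eq:equal}. Then $c_1^{-2}f_1=c_2^{-2}f_2$ a.e.\ in each of the following cases:
\begin{enumerate}
\item[(i)] $\varphi$ is harmonic on $\Omega$;
\item[(ii)] $\varphi$ is independent of one variable in $\Omega$.
\end{enumerate}
\end{thm}

We now come to the main result.

\begin{thm}\label{thm:main}
Let $c_1$ and $c_2$ be constant in $\Omega$, and suppose that
\[
f_1\geq0,\qquad \int_\Omega f_1\,dx>0.
\]
Then \eqref{eq:equal} implies $c_1=c_2$ and $f_1=f_2$ a.e.
\end{thm}

\begin{rem}
This contains \cite[Theorem~2.3]{LU}, where in addition both configurations are admissible, both sources are independent of one variable, and $\R^3\setminus\Omega$ is connected. Here $f_2$ is an arbitrary bounded source.
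\end{rem}

The last statement concerns an inclusion in a known background.

\begin{thm}\label{thm:inclusion}
Suppose that $c_j^{-2}=c_b^{-2}+\gamma_j^{-2}\chi_\Sigma$ in $\Omega$, where the background $c_b$ and the measurable set $\Sigma\subset\Omega$ are common to both configurations and the $\gamma_j$ are positive constants. Suppose also that $c_1,c_2,f_1,f_2$ are independent of the same variable in $\Omega$, and that $\int_\Sigma P_1v\,dx\neq0$ for some $v$ harmonic on $\Omega$. Then \eqref{eq:equal} implies $\gamma_1=\gamma_2$ and $f_1=f_2$ a.e.
\end{thm}

\begin{rem}
The statement of \cite[Theorem~2.4]{LU} asks for independence of $c_b$ and the source only, but its proof treats the whole speed, including $\chi_\Sigma$, as a function of two variables. We have made that hypothesis explicit and claim nothing without it. Also, the proof of Theorem~\ref{thm:quotient}(ii) in \cite{LU} splits an integral into horizontal and vertical factors, which presumes that $\Omega$ is a cylinder. The proof below applies to every compact $\Omega$.
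\end{rem}

\section{Proofs}

For $s>0$ put
\[
U(\cdot,s)=\frac1s\int_0^\infty e^{-st}u(\cdot,t)\,dt
=s\int_0^\infty e^{-st}V(\cdot,t)\,dt=(A+s^2)^{-1}f.
\]
Thus $U(\cdot,s)\in H^2(\R^3)\subset C_0(\R^3)$ and
\begin{equation}\label{eq:U}
(-\Delta+s^2c^{-2})\,U=q\quad\text{in }\R^3.
\end{equation}

We use the maximum principle in the following form. \emph{Let $D\subset\R^3$ be open, let $m\geq0$ be bounded and measurable, and let $w\in C_0(\R^3)$. If $(-\Delta+m)w\geq0$ in $D$ as a distribution and $w\geq0$ on $\partial D$, then $w\geq0$ in $D$.} Indeed, on the open set $D\cap\{w<0\}$ the function $w$ is superharmonic and vanishes at the boundary and at infinity, so this set is empty.

\begin{lem}\label{lem:compare}
Let $0<a\leq1/c\leq b$ in $\R^3$, and put $d(x)=\max_{y\in\Omega}|x-y|$. If $f\geq0$, then for all $x\in\R^3$ and $s>0$,
\begin{equation}\label{eq:compare}
\frac{as\,e^{-as\,d(x)}}{4\pi}\int_\Omega q\,dy
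\ \leq\ P(x)-U(x,s)\ \leq\ \frac{bs}{4\pi}\int_\Omega q\,dy.
\end{equation}
For $f$ of any sign, $U(\cdot,s)\to P$ uniformly as $s\to0$.
\end{lem}

\begin{proof}
Let $f\geq0$. Then $\Phi_\kappa*q$ is a nonnegative element of $C_0(\R^3)$, and
\[
(-\Delta+s^2c^{-2})(\Phi_\kappa*q-U)=(s^2c^{-2}-\kappa^2)\,(\Phi_\kappa*q).
\]
The right side is nonnegative for $\kappa=as$ and nonpositive for $\kappa=bs$. By the maximum principle in $\R^3$,
\begin{equation}\label{eq:trap}
\Phi_{bs}*q\ \leq\ U\ \leq\ \Phi_{as}*q.
\end{equation}
Subtract this from $P=\Phi_0*q$ and use $\kappa e^{-\kappa r}\leq(1-e^{-\kappa r})/r\leq\kappa$ to get \eqref{eq:compare}. For the last assertion, apply \eqref{eq:compare} to the positive and negative parts of $f$.
\end{proof}

\begin{lem}\label{lem:green}
Assume \eqref{eq:equal}. For every $s>0$ and every $v$ smooth near $\Omega$,
\begin{equation}\label{eq:green}
\int_\Omega\varphi\,v\,dx
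=s^2\int_\Omega\big(c_1^{-2}U_1-c_2^{-2}U_2\big)v\,dx
-\int_\Omega(U_1-U_2)\,\Delta v\,dx.
\end{equation}
\end{lem}

\begin{proof}
The difference $W=U_1-U_2$ vanishes on $\partial\Omega$ and solves $(-\Delta+s^2)W=0$ in $\R^3\setminus\Omega$. By the maximum principle, $W=0$ there. Now subtract the two equations \eqref{eq:U} and test with a function in $C_c^\infty(\R^3)$ that equals $v$ near $\Omega$.
\end{proof}

Each theorem follows from a choice of $v$ in \eqref{eq:green}.

\begin{proof}[Proof of Theorem~\ref{thm:identities}]
For harmonic $v$ the last integral in \eqref{eq:green} is zero, and letting $s\to0$ gives $\int_\Omega\varphi v\,dx=0$. The coefficient of $s^2$ in \eqref{eq:green} therefore vanishes for every $s>0$. Its limit as $s\to0$ is the second integral in \eqref{eq:orth}.

For $x\notin\Omega$ take $v(y)=|x-y|/8\pi$, so that $\Delta v(y)=\Phi_0(x-y)$. Letting $s\to0$ in \eqref{eq:green} gives
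\[
\frac1{8\pi}\int_\Omega\varphi(y)\,|x-y|\,dy=-\int_\Omega(P_1-P_2)(y)\,\Phi_0(x-y)\,dy.
\]
Hence
\[
I_1(x)-I_2(x)=-\int_\Omega\big(c_1^{-2}P_1-c_2^{-2}P_2\big)(y)\,\Phi_0(x-y)\,dy,
\]
which is zero by \eqref{eq:orth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
In case (i), take $v=\varphi$ in \eqref{eq:orth}. In case (ii) we differentiate the potential in the invariant direction, say $x_3$, a classical device in inverse potential theory (cf.\ \cite{Isa}). Since $\varphi$ is bounded, $w=\Phi_0*\varphi$ is of class $C^1$. It vanishes outside $\Omega$, by \eqref{eq:orth} with $v=\Phi_0(x-\cdot)$. So the continuous function $\partial_3w$ vanishes outside $\Omega$ and on $\partial\Omega$. In the interior of $\Omega$ we have $-\Delta\partial_3w=\partial_3\varphi=0$, and the maximum principle gives $\partial_3w\equiv0$. As $w$ has compact support, $w\equiv0$, and $\varphi=-\Delta w=0$.
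\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $c_1,c_2$ denote the constant values in $\Omega$, and $\delta=c_1^{-2}-c_2^{-2}$. In \eqref{eq:green} take $v=e^{\eta\cdot x}$, where $\eta\in\R^3$ and $|\eta|=s/c_2$. Then $\Delta v=s^2c_2^{-2}v$, the terms containing $U_2$ cancel, and
\begin{equation}\label{eq:key}
\int_\Omega\varphi(x)\,e^{\eta\cdot x}\,dx
=\delta s^2\int_\Omega U_1(x,s)\,e^{\eta\cdot x}\,dx.
\end{equation}
Averaging over $\eta=\pm(s/c_2,0,0)$, we find for all $s>0$ that
\[
\int_\Omega\big(\delta s^2P_1-\varphi\big)\cosh\frac{sx_1}{c_2}\,dx
=\delta s^2\int_\Omega\big(P_1-U_1(\cdot,s)\big)\cosh\frac{sx_1}{c_2}\,dx.
\]
The left side is an even entire function of $s$. By \eqref{eq:compare}, the integral on the right lies between two positive multiples of $s$ for $0<s\leq1$. If $\delta\neq0$, this even function therefore has a zero of order exactly three at $s=0$, which is impossible. Hence $c_1=c_2$.

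Now \eqref{eq:key} reads $\int_\Omega\varphi\,e^{\eta\cdot x}\,dx=0$ for every $\eta\in\R^3\setminus\{0\}$, and by continuity for $\eta=0$. Differentiating at $\eta=0$ shows that $\varphi$ is orthogonal to all polynomials on the compact set $\Omega$. Thus $\varphi=0$ a.e., and $f_1=f_2$.
\end{proof}

\begin{rem}\label{rem:trace}
Nothing changes if \eqref{eq:equal} is given the formally weaker meaning that $\partial_t^2V_1(x,\cdot)=\partial_t^2V_2(x,\cdot)$ as distributions on $(0,\infty)$ for each $x\in\partial\Omega$. In that case $V_1-V_2=\alpha(x)t$ on $\partial\Omega$, so $U_1-U_2=\alpha(x)/s$ there. But \eqref{eq:trap}, applied to the positive and negative parts of $f$, gives $|U|\leq\|q\|_{L^\infty}/(as)^2$. Letting $s\to\infty$ yields $\alpha=0$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
Theorem~\ref{thm:quotient}(ii) gives $q_1=q_2$, and hence $P_1=P_2$. The second identity in \eqref{eq:orth} becomes
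\[
(\gamma_1^{-2}-\gamma_2^{-2})\int_\Sigma P_1v\,dx=0.
\]
So $\gamma_1=\gamma_2$, and then $f_1=c_1^2q_1=c_2^2q_2=f_2$.
\end{proof}

\end{document}
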